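\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\bf A sharp quantitative Faber-Krahn inequality with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$ ($n\ge2$) be a bounded Lipschitz domain with Fraenkel asymmetry $\A(\Omega)$, and let $B_R$ be the centered ball of the same measure. Let $\lambda_1^\beta(\Omega,v)$ be the principal eigenvalue of $-\Delta+v\cdot\nabla$ with Robin parameter $\beta\in(0,+\infty]$, where $\beta=+\infty$ is the Dirichlet case. We prove that, if $|v|\le\tau$, then
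$$\lambda_1^\beta(\Omega,v)\ge\lambda_1^\beta(B_R,\tau x/|x|)\,\cosh\big(c_n(1+\tau R)\A(\Omega)\big),$$
where $c_n>0$ depends only on $n$. Up to the value of $c_n$, this is optimal for all $\tau$, $\beta$ and $R$ simultaneously. The estimate strengthens the Faber-Krahn inequality of Hamel, Nadirashvili and Russ and extends it to every positive Robin parameter, which answers a question of Hamel and Russ. We also show that, for large $\tau$, balls do not minimize the supremum of the principal Dirichlet eigenvalue over the drifts $|v|\le\tau$.
\end{abstract}

\section{Introduction and main results}

In what follows, $n\ge2$ and $\mathcal C$ is the class of bounded connected open subsets of $\R^n$ with Lipschitz boundary. We write $|E|$, $\Ha(E)$ and $\Per(E)$ for the Lebesgue measure, the $(n-1)$-dimensional Hausdorff measure and the perimeter of a set $E$. The open ball of center $0$ and radius $r$ is $B_r$, and we put $\alpha_n=|B_1|$, $P(r)=n\alpha_nr^{n-1}$ and $e_r(x)=x/|x|$. For $\Omega\in\mathcal C$, the ball $\Omega^*=B_R$ is defined by $|\Omega^*|=|\Omega|$, and the Fraenkel asymmetry of $\Omega$ is
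$$\A(\Omega)=\min_{x_0\in\R^n}\frac{|\Omega\,\triangle\,(x_0+\Omega^*)|}{|\Omega|}\in[0,2).$$

Given $v\in L^\infty(\Omega,\R^n)$ and $\beta\in(0,+\infty]$, let $\lambda_1^\beta(\Omega,v)$ be the principal eigenvalue of
\begin{equation}\label{eq}
-\Delta\varphi+v\cdot\nabla\varphi=\lambda\varphi\ \hbox{ in }\Omega,\qquad\partial_\nu\varphi+\beta\varphi=0\ \hbox{ on }\partial\Omega.
\end{equation}
The problem is understood in the weak sense, and $\beta=+\infty$ means that $\varphi\in H^1_0(\Omega)$. This eigenvalue is positive and simple, and it is the only one with a positive eigenfunction $\varphi$. One has $\varphi\in H^1(\Omega)\cap C(\overline\Omega)\cap W^{2,p}_{loc}(\Omega)$ for all finite $p$. Moreover $\min_{\overline\Omega}\varphi>0$ if $\beta$ is finite, and $\varphi=0$ on $\partial\Omega$ otherwise (see \cite{aeg,bnv}).

When $v=0$, balls minimize $\lambda_1^\beta$ among domains of given measure. This is the theorem of Faber and Krahn if $\beta=+\infty$, and of Bossel \cite{bossel} and Daners \cite{daners} if $\beta$ is finite (see also \cite{bd}). The sharp stability estimate $\lambda_1^\beta(\Omega,0)-\lambda_1^\beta(\Omega^*,0)\ge c\,\A(\Omega)^2$ is due to Brasco, De Philippis and Velichkov \cite{bdv} in the Dirichlet case, where Guerra, Machado and Ramos \cite{gmr} recently obtained a computable constant. In the Robin case it is due to Bucur, Ferone, Nitsch and Trombetti \cite{bfnt}, with a constant depending on $n$, $\beta$ and $|\Omega|$ (see also \cite{ntv}).

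Less is known in the presence of a drift, since the operator is no longer self-adjoint. Hamel, Nadirashvili and Russ \cite{hnr} proved that, for $C^{2,\alpha}$ domains, $\beta=+\infty$ and $\|v\|_\infty\le\tau$,
\begin{equation}\label{fk}
\lambda_1^\beta(\Omega,v)\ge\lambda_1^\beta(\Omega^*,\tau e_r).
\end{equation}
They treated more general operators in \cite{hnr2}. Hamel and Russ \cite{hr} obtained (\ref{fk}) for $C^2$ domains when $\beta$ exceeds a non-explicit threshold depending on $\Omega$ and $\tau$, and asked whether it holds for all $\beta>0$. We know of no earlier estimate of the gap in (\ref{fk}) by the asymmetry when $\tau>0$.

Our main theorem gives such an estimate in the whole range of $\tau$ and $\beta$.

\begin{theo}\label{th1}
There is $c_n>0$, depending only on $n$, such that for all $\Omega\in\mathcal C$, $\beta\in(0,+\infty]$, $\tau\ge0$ and $v\in L^\infty(\Omega,\R^n)$ with $\|v\|_\infty\le\tau$,
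\begin{equation}\label{main}
\lambda_1^\beta(\Omega,v)\ge\lambda_1^\beta(\Omega^*,\tau e_r)\,\cosh\big(c_n(1+\tau R)\A(\Omega)\big),
\end{equation}
where $R$ is the radius of $\Omega^*$. In particular $(\ref{fk})$ holds, and it is an equality if and only if $(\Omega,v)$ is a translate of $(\Omega^*,\tau e_r)$.
\end{theo}

A strong drift thus makes the ball more rigid. The relative gain in (\ref{main}) is quadratic in $(1+\tau R)\A(\Omega)$ when this number is small, and exponential when it is large. The uniformity in $\beta$ appears to be new even without drift, where it joins the estimates of \cite{bdv} and \cite{bfnt}:

\begin{cor}
For all $\Omega\in\mathcal C$ and $\beta\in(0,+\infty]$,
$$\lambda_1^\beta(\Omega,0)\ge\Big(1+\frac{c_n^2}2\A(\Omega)^2\Big)\lambda_1^\beta(\Omega^*,0).$$
\end{cor}

We do not compute $c_n$. Apart from its value, the factor in (\ref{main}) cannot be improved:

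\begin{theo}\label{th2}
There is $C_n>0$ such that, for all $R>0$ and $a\in[0,1]$, some ellipsoid $E$ with $|E|=|B_R|$ and $\A(E)=a$ satisfies
$$\lambda_1^\beta(E,\tau e_r)\le\lambda_1^\beta(B_R,\tau e_r)\,\cosh\big(C_n(1+\tau R)a\big)\quad\hbox{for all }\tau\ge0,\ \beta\in(0,+\infty].$$
\end{theo}

Theorem \ref{th1} concerns the smallest eigenvalue that a bounded drift can produce. For the largest one, $\overline\lambda(\Omega,\tau)=\sup_{\|v\|_\infty\le\tau}\lambda_1^\infty(\Omega,v)$, it is asked in \cite{hnr} whether balls are again minimizers. In general they are not.

\begin{pro}\label{prosup}
For every $m>0$ there is an ellipsoid $\Omega$ of measure $m$ such that $\overline\lambda(\Omega,\tau)<\overline\lambda(\Omega^*,\tau)$ for all large $\tau$.
\end{pro}

Let us describe the proof of Theorem \ref{th1}. As in Bossel's method \cite{bossel,bd,daners}, we study $|\nabla\varphi|/\varphi$ on the level sets of $\varphi$. We obtain a Riccati differential inequality, which shows that the ball with drift $\tau e_r$ and eigenvalue $\lambda=\lambda_1^\beta(\Omega,v)$ has a radius $R_\lambda\le R$. This is (\ref{fk}). The difference $R-R_\lambda$ then controls the losses in the Cauchy-Schwarz and isoperimetric inequalities along the level sets. We exploit them through the following strong form of the quantitative isoperimetric inequality of \cite{fmp}.

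\begin{theo}[Fusco and Julin \cite{fj}]\label{thfj}
Let $E$ be a set of finite perimeter with $|E|=|B_r|$, reduced boundary $\partial^*E$ and outer normal $\nu$. After a translation of $E$,
$$\frac{|E\triangle B_r|^2}{r^{n+1}}+\int_{\partial^*E}|\nu-e_r|^2\le C(n)\big(\Per(E)-P(r)\big).$$
\end{theo}

These two losses were already combined with the Fusco-Julin inequality in \cite{gmr}, for the Dirichlet torsion function, in order to bound the derivative of the asymmetry of the level sets. Here we apply Theorem \ref{thfj} to a single level set, whose radius is of order $R/(1+\tau R)+R-R_\lambda$, and this provides a center. We then test the equation against a weight which is radial about that center, and compare all the larger level sets with concentric balls at once. This last step gives the optimal dependence on $\tau$ and the uniformity in $\beta$.

\medskip
\noindent{\bf Outline of the paper.} Section \ref{sec2} deals with the radial problem, and Theorem \ref{th1} is proved in Section \ref{sec3}. The Appendix contains the proofs of Theorem \ref{th2} and Proposition \ref{prosup}. Standard facts on sets of finite perimeter can be found in \cite{maggi}. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n$.

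\section{The case of a ball}\label{sec2}

Fix $\tau\ge0$ and $\beta\in(0,+\infty]$. For $\lambda>0$, let $\psi$ be the entire function such that
$$\psi''+\Big(\frac{n-1}r-\tau\Big)\psi'+\lambda\psi=0,\qquad\psi(0)=1,\quad\psi'(0)=0.$$
Let $[0,r_\infty)$ be the largest interval of this form on which $\psi>0$. There, $w=-\psi'/\psi$ solves
\begin{equation}\label{ric}
w'+\frac{n-1}rw=Q(w),\qquad\hbox{where }Q(x)=x^2+\tau x+\lambda.
\end{equation}

\begin{lem}\label{lemw}
One has $r_\infty\le n\pi/(2\sqrt\lambda)$, and $w$ is an increasing bijection from $[0,r_\infty)$ onto $[0,+\infty)$. Moreover, in $(0,r_\infty)$,
\begin{equation}\label{w}
w\ge\frac{\lambda r}n,\qquad\frac{Q(w)}n\le w'\le Q(w),\qquad\frac{w'}w\ge\max\Big(\frac1r,\ \frac\tau n,\ \tau-\frac{n-1}r\Big).
\end{equation}
\end{lem}

\begin{proof}
Write $w=\sum_{k\ge1}a_kr^k$ near $0$. By (\ref{ric}), $na_1=\lambda$ and $(n+k)a_{k+1}=\tau a_k+\sum_{i+j=k}a_ia_j$, so all $a_k$ are nonnegative. By Pringsheim's theorem the series converges in $[0,r_\infty)$. Thus $w\ge\lambda r/n$ and $rw'\ge w$, and (\ref{w}) follows from (\ref{ric}). The bound on $r_\infty$ comes from $nw'\ge w^2+\lambda$. Finally, $w\to+\infty$ at the simple zero $r_\infty$ of $\psi$.
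\end{proof}

Set $R_\lambda=w^{-1}(\beta)$, with $R_\lambda=r_\infty$ if $\beta=+\infty$. The principal eigenfunction of a ball with drift $\tau e_r$ is radial by simplicity. Hence $\lambda_1^\beta(B_r,\tau e_r)=\lambda$ if and only if $r=R_\lambda$.

\begin{lem}\label{lemlog}
Let $R>0$, $\ell=R/(1+\tau R)$ and $\lambda^*=\lambda_1^\beta(B_R,\tau e_r)$. If $R_\lambda\le R$, then
$$\log\frac\lambda{\lambda^*}\ge\frac{R-R_\lambda}{n(n+1)\,\ell}.$$
\end{lem}

\begin{proof}
Let $z=\lambda\,\partial w/\partial\lambda$ and $f=2w+\tau-(n-1)/r$. Differentiating (\ref{ric}) gives $z'=fz+\lambda$ and $w''\ge fw'$. Since $z\sim\lambda r/n$ at $0$, we get $z>0$ and $(z/w')'\le\lambda/w'$. Next, $nw'\ge\tau w+\lambda$ implies $\tau w+\lambda\ge\lambda e^{\tau r/n}$, whence $\lambda/w'\le ne^{-\tau r/n}$. Therefore, for finite $\beta$,
$$0<-\frac{dR_\lambda}{d\log\lambda}=\frac z{w'}(R_\lambda)\le n\min\Big(R_\lambda,\frac n\tau\Big).$$
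Thus $0\le R_{\lambda'}-R_\lambda\le n\min(R_{\lambda'},n/\tau)\log(\lambda/\lambda')$ for $\lambda'\le\lambda$, and this extends to $\beta=+\infty$ by a passage to the limit. As $\lambda\mapsto R_\lambda$ is one-to-one, $R_\lambda\le R=R_{\lambda^*}$ forces $\lambda\ge\lambda^*$. It remains to note that $\min(R,n/\tau)\le(n+1)\ell$.
\end{proof}

\section{Proof of the quantitative Faber-Krahn inequality}\label{sec3}

Let $\Omega,\beta,\tau,v$ be as in Theorem \ref{th1}. Let $\lambda=\lambda_1^\beta(\Omega,v)$, let $\varphi>0$ solve (\ref{eq}), and put $g=|\nabla\varphi|/\varphi$. We use the notation of Section \ref{sec2} with this $\lambda$. When $\beta=+\infty$, all the terms carried by $\partial\Omega$ are to be omitted.

Let $\chi\ge0$ belong to $H^1(\Omega)\cap L^\infty(\Omega)$, with compact support in $\Omega$ if $\beta=+\infty$. Testing (\ref{eq}) with $\chi/\varphi$ gives
\begin{equation}\label{weak}
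\int_\Omega\frac{\nabla\varphi\cdot\nabla\chi}\varphi+\beta\int_{\partial\Omega}\chi\le\int_\Omega\chi\,Q(g).
\end{equation}

\subsection{Proof of the inequality $R_\lambda\le R$}

The set $\{\nabla\varphi=0\}$ is negligible, since $D^2\varphi=0$ a.e.\ on it while $\lambda\varphi>0$. By the co-area formula, $t\mapsto|\{\varphi>t\}|$ is absolutely continuous, with derivative $-\int_{\Omega\cap\{\varphi=t\}}|\nabla\varphi|^{-1}$. As $\Omega$ is connected, this derivative is negative a.e.\ in $(\min\varphi,\max\varphi)$. So there is a decreasing bijection $t:[0,R]\to[\min\varphi,\max\varphi]$, locally absolutely continuous in $(0,R)$, such that
$$U_r=\{x\in\Omega,\ \varphi(x)>t(r)\}$$
has measure $|B_r|$. A property which holds for a.e.\ level holds for a.e.\ $r$. Define
$$S_r=\Omega\cap\{\varphi=t(r)\},\quad\Gamma_r=\partial\Omega\cap\{\varphi>t(r)\},\quad h(r)=\frac1{P(r)}\int_{U_r}Q(g),\quad k(r)=-\frac{t'(r)}{t(r)}.$$
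The function $h$ is locally absolutely continuous in $(0,R)$. For a.e.\ $r$, the reduced boundary of $U_r$ is $S_r\cup\Gamma_r$ up to an $\Ha$-null set, and
\begin{equation}\label{flux}
k\int_{S_r}\frac1g=P,\qquad\int_{S_r}g+\beta\Ha(\Gamma_r)\le hP.
\end{equation}
The identity is the derivative of $|U_r|=|B_r|$. The inequality follows from (\ref{weak}) with $\chi=\min(1,j(\varphi-t(r))_+)$ and $j\to+\infty$.

\begin{lem}\label{lemends}
One has $h(0^+)=0$ and $h(R^-)\ge\beta$.
\end{lem}

\begin{proof}
Test (\ref{eq}) with $f=(\varphi-t(r))_+$, then apply the isoperimetric inequality to the level sets of $f$. With a constant $N$ independent of $r$, we get
$$\frac12\int_\Omega|\nabla f|^2+\beta\int_{\partial\Omega}\varphi f\le N\int_\Omega f\le\frac{Nr}n\Big(\int_\Omega|\nabla f|+\int_{\partial\Omega}f\Big).$$
For small $r$ the last boundary term is absorbed by the left-hand side. The Cauchy-Schwarz inequality then gives $\int_{U_r}|\nabla\varphi|^2=O(r^{n+2})$, so that $h(r)=O(r)$.

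If $\beta$ is finite, (\ref{weak}) with $\chi=1$ gives $h(R^-)P(R)\ge\beta\Ha(\partial\Omega)\ge\beta P(R)$. If $\beta=+\infty$, the functions $\log(1+j\varphi)\in H^1_0(\Omega)$ are unbounded in $L^2(\Omega)$ as $j\to+\infty$, and their gradients are dominated by $g$. By the Poincar\'e inequality, $\int_\Omega g^2=+\infty$.
\end{proof}

Consequently there is $r_1\in(0,R]$ such that $h<\beta$ in $(0,r_1)$ and $h(r_1^-)=\beta$.

\begin{lem}\label{lemric}
There is a measurable function $\eps:(0,r_1)\to[0,1]$ such that, a.e.\ in $(0,r_1)$,
\begin{gather}
h'+\frac{n-1}rh\le Q(h)-\eps\,(h^2+\tau h),\qquad k\ge(1-\eps)^2h,\label{h}\\
(1-\eps)\big(\Per(U_r)-P\big)+\Big(\frac\beta h-1\Big)\Ha(\Gamma_r)\le\eps P.\label{per}
\end{gather}
Furthermore, $R_\lambda\le r_1\le R$ and $h\le w$ in $(0,R_\lambda)$.
\end{lem}

\begin{proof}
Define $\mu>0$ by $\mu^2P=k\int_{S_r}g$. By (\ref{flux}) and the Cauchy-Schwarz inequality, $k\,\Ha(S_r)^2\le P\int_{S_r}g$. Hence $k\,\Ha(S_r)\le\mu P$ and $\mu\Ha(S_r)\le\int_{S_r}g$. The co-area formula and (\ref{flux}) then yield
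$$(hP)'=k\int_{S_r}\frac{Q(g)}g\le Q(\mu)P,\qquad\mu\Ha(S_r)+\beta\Ha(\Gamma_r)\le hP,\qquad\mu^2\le kh.$$
Since $\Ha(S_r)+\Ha(\Gamma_r)=\Per(U_r)\ge P$ and $h<\beta$, the second inequality forces $\mu\le h$. With $\eps=1-\mu/h$, the three inequalities imply (\ref{h}) and (\ref{per}).

In $(0,\min(r_1,R_\lambda))$, (\ref{ric}) and (\ref{h}) give $(P(h-w))'\le(h+w+\tau)P(h-w)$. Thus $h\le w$ there, by Gronwall's lemma. If $r_1<R_\lambda$, we would get $\beta=h(r_1^-)\le w(r_1)<\beta$.
\end{proof}

Lemmas \ref{lemlog} and \ref{lemric} already prove (\ref{fk}) for all $\beta$. The rest of the section is mainly devoted to the following estimate, in which $\ell=R/(1+\tau R)$.

\begin{pro}\label{key}
If $\delta>0$ and $\delta\ge R-R_\lambda$, then $R^2\A(\Omega)^2\le C\,\delta\,(\ell+\delta)$.
\end{pro}

Let $K\ge20n$ be a large constant, which will depend only on $n$. Since $\A(\Omega)\le2$, we may assume that $\delta\le R/(16K)$. We distinguish three cases.
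\begin{itemize}
\item Case 0: $\tau R\le1$ and $\beta R\le1$.
\item Case 1: $\tau R\le16K$ and $\max(\tau R,\beta R)>1$. We then set $L=R/8$.
\item Case 2: $\tau R>16K$. We then set $L=K(\tau^{-1}+\delta)$.
\end{itemize}
In Cases 1 and 2, one has $\max(\ell/8,K\delta)\le L\le R/8$. The constants below are independent of $K$, except in Section \ref{sec34} in Case 1 and in Section \ref{sec35}. These exceptions play no role in the choice of $K$.

\subsection{Estimates along the level sets}

Case 0 follows from a perimeter bound, in the spirit of \cite{bfnt}.

\begin{proof}[Proof of Proposition \ref{key} in Case 0]
Let $\gamma=\beta R/2\le1/2$ and
$$\chi=\min\Big(1,\Big(1+\frac1\gamma\log\frac\varphi{t(r_1)}\Big)_+\Big).$$
The set $E=\Omega\cap\{0<\chi<1\}$ lies in $\Omega\setminus U_{r_1}$, so $|E|\le P(R)\delta$. On $E$, one has $g=\gamma|\nabla\chi|$. Since $\int_{U_{r_1}}Q(g)=\beta P(r_1)$, (\ref{weak}) gives
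$$\gamma\int_E|\nabla\chi|^2+\beta\int_{\partial\Omega}\chi\le\beta P(r_1)+\int_EQ(\gamma|\nabla\chi|).$$
Divide by $\beta$ and use $\lambda/\beta\le n/R_\lambda\le2n/R$, which follows from (\ref{w}). We obtain
$$\int_\Omega|\nabla\chi|+\int_{\partial\Omega}\chi\le P(r_1)+\int_E\Big(\frac32|\nabla\chi|-\frac R4|\nabla\chi|^2+\frac{2n}R\Big)\le P(r_1)\Big(1+\frac{C\delta}R\Big).$$
By the co-area formula, some superlevel set $E'$ of $\chi$ satisfies $U_{r_1}\subset E'\subset\Omega$ and $\Per(E')\le P(r_1)(1+C\delta/R)$. Theorem \ref{thfj} applied to $E'$ gives $\A(\Omega)\le C\sqrt{\delta/R}+C\delta/R$. This is enough, since $R\le2\ell$.
\end{proof}

From now on we are in Case 1 or Case 2. In $(0,r_1)$, set $\theta=w^{-1}\circ h$. By Lemma \ref{lemric}, $\theta(r)\le r$ and $\theta(r_1^-)=R_\lambda$.

\begin{lem}\label{lemdef}
There is $C_1=C_1(n)$ such that, if $K$ is large,
$$r-\theta(r)\le C_1\delta\ \hbox{ in }[L,r_1)\qquad\hbox{and}\qquad\int_L^{r_1}\eps\le C\delta.$$
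\end{lem}

\begin{proof}
Let $d=r-\theta\ge0$, so that $d(r_1^-)\le\delta$. Insert $h'=w'(\theta)\theta'$ and $Q(h)=w'(\theta)+(n-1)h/\theta$ in (\ref{h}). As $w'(\theta)\le Q(h)$, this gives
\begin{equation}\label{d}
d'\ge\eps\,\frac{h^2+\tau h}{Q(h)}-\frac{(n-1)\,w(\theta)}{r\,\theta\,w'(\theta)}\,d.
\end{equation}
Consider a point $r\ge L$ where $d\le r/2$. There $\theta\ge r/2\ge\ell/16$, and $h\ge\lambda\ell/(16n)$ by (\ref{w}). If $\tau R>1$, then $\tau\ell\ge1/2$ and $\tau h\ge c\lambda$. Otherwise $\beta R>1$ and $\ell\ge R/2$, and $w'\le Q(w)$ gives
$$R\ge R_\lambda\ge\int_0^{1/R}\frac{dx}{2x/R+\lambda}=\frac R2\log\Big(1+\frac2{\lambda R^2}\Big).$$
Then $\lambda R^2\ge c$ and $h^2\ge c\lambda$. In both situations, (\ref{d}) and (\ref{w}) imply
$$d'\ge c\,\eps-qd,\qquad\hbox{where }q(r)=(n-1)\min\Big(\frac1r,\frac{2n}{\tau r^2}\Big)\hbox{ satisfies }\int_{\ell/8}^Rq\le C.$$
Integrating backwards from $r_1$, we find $d\le C_1\delta$ as long as $r\ge L$ and $d\le r/2$. If $K\ge4C_1$, then $C_1\delta\le L/4$, so the condition $d\le r/2$ persists down to $r=L$. Finally, $c\int_L^{r_1}\eps\le\delta+C_1\delta\int_L^{r_1}q$.
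\end{proof}

We can thus choose $r_0\in[L,2L]$ with $\eps(r_0)\le C\delta/L$, at which all the above almost everywhere properties hold. We also require that $\Ha(\partial\Omega\cap\{\varphi=t(r_0)\})=0$, and that $t(r_0)$ be a Lebesgue point of $t\mapsto\int_{\Omega\cap\{\varphi=t\}}fg$ for every $f\in C(\overline\Omega)$. By separability of $C(\overline\Omega)$, this excludes only a null set.

Proposition \ref{key} and the three cases are invariant under dilations. We may therefore assume that $r_0=1$, and we normalize $\varphi$ by $t(1)=\psi(1)$. Then $1/2\le L\le1$ and
\begin{equation}\label{scale}
\delta\le\frac1K,\quad R\ge4;\qquad R\le8\hbox{ and }\tau\le4K\hbox{ in Case 1};\qquad\tau\ge K\ge20n\hbox{ in Case 2}.
\end{equation}
For $1\le s<R_\lambda$, put
$$V_s=\Omega\cap\{\varphi>\psi(s)\},\qquad\Sigma_s=\partial\Omega\cap\{\varphi>\psi(s)\}.$$

\begin{lem}\label{lemV}
If $K$ is large, there is $T\in[3,R_\lambda)$ such that $R-T\le C\delta$,
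$$|V_s|\le|B_s|+C\delta s^{n-1}\ \hbox{ for }1\le s<T,\qquad\int_1^T(T-s)\Ha(\Sigma_s)\,ds\le C\delta\,T^{n-1}.$$
\end{lem}

\begin{proof}
In $[1,r_1)$, define $\zeta(r)\in[1,r_\infty)$ by $\psi(\zeta(r))=t(r)$. Then $\zeta(1)=1$, and $w(\zeta)\zeta'=k\ge(1-\eps)^2w(\theta)$ by (\ref{h}). Wherever $\zeta<r-C_1\delta$, one has $\zeta<\theta$, hence $\zeta'\ge1-2\eps$. It follows that $r-\zeta\le C_1\delta+2\int_1^{r_1}\eps\le C_2\delta$, with $C_2=C_2(n)>0$.

Let $T=R_\lambda-C_2\delta$, which is at least $3$ for large $K$. If $1\le s<T$ and $r=s+C_2\delta$, then $t(r)\le\psi(s)$, so that $V_s\subset U_r$ and $\Sigma_s\subset\Gamma_r$. This gives the first estimate. By (\ref{w}) and (\ref{scale}), $w'/w\ge1/8$ in $(0,R_\lambda)$. Hence $\beta/h(r)\ge\beta/w(r)\ge1+(T-s)/8$, and (\ref{per}) yields $(T-s)\Ha(\Sigma_s)\le8\eps(r)P(r)$. We conclude by Lemma \ref{lemdef}.
\end{proof}

\subsection{Choice of a center}

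Write $U=U_1=V_1$, $S=S_1$ and $\Gamma=\Gamma_1$. For large $K$, one has $\eps(1)\le C\delta\le1/2$. Since $w(r)/r$ is nondecreasing, $\beta/h(1)\ge\beta/w(1)\ge R_\lambda\ge2$. Thus (\ref{per}) gives
\begin{equation}\label{core}
\Per(U)-P(1)+\Ha(\Gamma)+\frac\beta{w(1)}\Ha(\Gamma)\le C\delta.
\end{equation}
By Theorem \ref{thfj}, we can translate $\Omega$ so that $\int_{\partial^*U}(1-\nu\cdot e_r)\le C\delta$. Now $\int_{\partial^*U}\nu\cdot e_r=(n-1)\int_U|x|^{-1}$, while $\Per(U)\ge P(1)=(n-1)\int_{B_1}|x|^{-1}$. As $|U|=|B_1|$, we deduce
\begin{equation}\label{center}
\int_{U\triangle B_1}\Big|1-\frac1{|x|}\Big|\,dx=\int_{B_1}\frac{dx}{|x|}-\int_U\frac{dx}{|x|}\le C\delta.
\end{equation}
In particular, $|B_{1/2}\setminus U|\le C\delta$.

\begin{lem}\label{lemcore}
Let $f\in W^{2,\infty}(0,+\infty)$ be nonnegative. Then
$$\Big|\int_Uf(|x|)-\int_{B_1}f(|x|)\Big|\le C\delta,\qquad\frac1{w(1)}\int_Sf(|x|)\,g\le f(1)P(1)+C\delta,$$
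where $C$ depends only on $n$ and on a bound for $\|f\|_{W^{2,\infty}}$.
\end{lem}

\begin{proof}
By (\ref{center}), the first estimate holds for any function such that $|f(r)-f(1)|\le C|1-1/r|$. This includes all bounded Lipschitz functions.

On $S$, let $q=g/h(1)\ge g/w(1)$. By (\ref{flux}), (\ref{h}) and (\ref{core}),
$$\int_Sq\le P(1),\qquad\int_S\frac1q\le\frac{P(1)}{(1-\eps(1))^2},\qquad\Ha(S)\ge P(1)-C\delta.$$
Hence $\int_S(q-1)^2/q\le C\delta$. Let $f_0=f-f(1)$ and $\phi=f_0+f_0^2$. Since $q\le2+4(q-1)^2/q$,
$$f_0\,(q-1)\le\frac{f_0^2q}2+\frac{(q-1)^2}{2q}\le f_0^2+C\,\frac{(q-1)^2}q.$$
Therefore $\int_Sfq\le f(1)P(1)+\int_S\phi+C\delta$. As $\phi(1)=0$, the first estimate applies to $\dv(\phi e_r)=\phi'+(n-1)\phi/r$. Together with (\ref{core}) and the choice of the origin, this gives
$$\int_S\phi\le\int_{\partial^*U}\phi\,e_r\cdot\nu+C\delta=\int_U\dv(\phi e_r)+C\delta\le\int_{B_1}\dv(\phi e_r)+C\delta=C\delta.\qedhere$$
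\end{proof}

\subsection{Comparison of the level sets with concentric balls}\label{sec34}

Fix a smooth radial function $\rho$ on $\R^n$ such that $|\nabla\rho|\le1$, $\rho(x)=|x|$ for $|x|\ge1/2$, and $1/4\le\rho\le1/2$ in $B_{1/2}$. For $r>0$, write $y=(T-r)_+$ and define
$$G(r)=e^{-\kappa r}r^{1-n}M(r),\qquad
\begin{cases}\kappa=-n,\quad M(r)=e^{\Lambda y}-1-\Lambda y&\hbox{in Case 1},\\
\kappa=1,\quad M(r)=1-(1+y)e^{-y}&\hbox{in Case 2}.\end{cases}$$
The constant $\Lambda=\Lambda(n,K)\ge1$ is chosen in Lemma \ref{lempsi}. The function $G$ is nonnegative, vanishes for $r\ge T$, and has norm at most $C$ in $W^{2,\infty}(1/4,+\infty)$. For $1\le s\le T$, set
$$b(s)=\frac\tau2+\frac\lambda{w(s)}-\frac{n-1}s,\qquad m(s)=-\Big(\frac{2\lambda}w\Big)'(s).$$
By Lemma \ref{lemw}, $\lambda/w(s)\le n/s$, $\lambda\le C$ and $m\le2\lambda Q(w)/w^2$. Hence
\begin{equation}\label{b}
\frac\tau2-n+1\le b\le\frac\tau2+1,\qquad0\le m\le C(1+\tau),\qquad\int_1^Tm\le2n.
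\end{equation}
In particular $b-\kappa\ge1$ in Case 1, and $\tau/4\le b-\kappa\le\tau/2$ in Case 2. Lastly, define
\begin{gather*}
Z(r,s)=e^{\kappa s}\big[2(b(s)-\kappa)G(r)-G'(r)\big],\qquad F(s)=e^{\kappa s}\Big(2b(s)-\kappa+\frac{n-1}s\Big)>0,\\
\Psi(x,s)=-\dv_x\big(Z(\rho,s)\nabla\rho\big)-F'(s)\,G(\rho).
\end{gather*}
Notice that $\Psi(x,s)=0$ for $|x|>T$. Let $p(s)$ be the value of $\Psi(\cdot,s)$ on the sphere $|x|=s$. The weight $G$ is designed so that $\Psi-p$ has the sign of $s-|x|$ away from the origin.

\begin{lem}\label{lempsi}
For a suitable $\Lambda$ and all $s\in(1,T)$:
\begin{itemize}
\item[$(a)$] $(s-|x|)(\Psi(x,s)-p(s))\ge0$ if $1/2\le|x|<T$;
\item[$(b)$] $p(s)\ge0$, and $|\Psi(x,s)|+p(s)\le C(1+\tau)e^{\kappa s}$ if $|x|<1/2$;
\item[$(c)$] $p(s)s^{n-1}\ge c\,(1+\tau(T-s))$ if $s\ge T-1$, and $\int_1^Tp(s)s^{n-1}ds\le C(1+\tau)$.
\end{itemize}
\end{lem}

\begin{proof}
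One has
$$r^{n-1}Z=e^{\kappa(s-r)}\Big[\Big(2b(s)-\kappa+\frac{n-1}r\Big)M-M'\Big],\qquad F'=\kappa F+e^{\kappa s}\Big(\frac{n-1}{s^2}-m\Big).$$
For $r=|x|\in[1/2,T)$, it follows that
\begin{multline}\label{Psi}
\Psi=e^{\kappa(s-r)}r^{1-n}\Big[M''-\Big(2b(s)+\frac{n-1}r\Big)M'+m(s)M\\
+(n-1)\Big(\kappa+\frac1r+\frac1s\Big)\Big(\frac1r-\frac1s\Big)M\Big].
\end{multline}

In Case 1, $r$ and $s$ lie in $[1/2,8]$. The coefficients of $M,M',M''$ in (\ref{Psi}) and their $r$-derivatives are bounded independently of $\Lambda$, and the coefficient of $M''$ is bounded below by a positive constant. Moreover $M''=\Lambda^2e^{\Lambda y}$, $M'''=-\Lambda M''$ and $M+|M'|\le2M''/\Lambda$. For large $\Lambda$, we thus have $\partial_r\Psi<0$ and $c\le\Psi\le C$. Since $\tau\le4K$, this proves $(a)$ and the bounds on $p$.

In Case 2, $M'=-ye^{-y}$ and $M''=(1-y)e^{-y}$. The first three terms of (\ref{Psi}) add up to
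$$e^{s-T}r^{1-n}\Big[1+\Big(2b(s)-1+\frac{n-1}r\Big)(T-r)\Big]+e^sm(s)G(r).$$
This is positive and decreasing in $r$, since $2b-1\ge\tau/2$. The last term of (\ref{Psi}) has the sign of $s-r$, and $(a)$ follows. Taking $r=s$ and using (\ref{b}) gives the bounds on $p$.

In both cases, the bound on $|\Psi|$ in $B_{1/2}$ follows from the definition of $\Psi$ and (\ref{b}).
\end{proof}

On $V_T\cup\Sigma_T$, define $\sigma\in[1,T)$ by $\psi(\sigma)=\min(\varphi,\psi(1))$, and let $D=V_T\cap\{\sigma>1\}$. Consider the finite nonnegative quantities
\begin{gather*}
I_1=\int_DG(\rho)e^{\kappa\sigma}(b(\sigma)-\kappa)|\nabla\sigma-\nabla\rho|^2,\qquad I_2=\int_{\Sigma_T}G(\rho)e^{\kappa\sigma}\frac\beta{w(\sigma)},\\
I_3=\int_1^T\!\!\int_{\Sigma_s}|Z(\rho,s)|\,d\Ha\,ds,\qquad J=\int_1^Te^{\kappa s}|B_{1/2}\setminus V_s|\,ds.
\end{gather*}
Define $a\in[0,T]$ by $|\Omega\cap B_T|=|B_{T-a}|$. This is the number we want to estimate.

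\begin{lem}\label{lemgreen}
One has
$$c\int_0^1(1+\tau y)(a-y)_+\,dy+I_1+I_2\le I_3+C(1+\tau)(J+\delta).$$
\end{lem}

\begin{proof}
Let $\eta_j(s)=\min(1,j(s-1),j(T-s))$. Apply (\ref{weak}) to the function $\chi=G(\rho)e^{\kappa\sigma}\eta_j(\sigma)/w(\sigma)$, extended by $0$ outside $V_T$. In $D$ we have
$$\frac{\nabla\varphi}\varphi=-w(\sigma)\nabla\sigma,\qquad\tau|\nabla\sigma|\le\frac\tau2(1+|\nabla\sigma|^2),$$
and (\ref{ric}) gives $w'/w-w-\tau/2=b$. We obtain
\begin{multline*}
\int_D\eta_j(\sigma)e^{\kappa\sigma}\Big[G(\rho)\Big((b(\sigma)-\kappa)|\nabla\sigma|^2-b(\sigma)-\frac{n-1}\sigma\Big)-G'(\rho)\nabla\rho\cdot\nabla\sigma\Big]+\beta\int_{\partial\Omega}\chi\\
\le\int_D\eta_j'(\sigma)G(\rho)e^{\kappa\sigma}|\nabla\sigma|^2.
\end{multline*}
Drop the negative part of $\eta_j'$ and let $j\to+\infty$. By the choice of $r_0$, the right-hand side tends to $e^\kappa w(1)^{-1}\int_SG(\rho)g$. By Lemma \ref{lemcore}, this is at most $M(1)P(1)+C\delta$. The boundary term tends to $I_2$ minus the contribution of $\Gamma$, which is at most $C\delta$ by (\ref{core}). Since $|\nabla\sigma|^2\ge|\nabla\sigma-\nabla\rho|^2+2\nabla\rho\cdot\nabla\sigma-1$, it follows that
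\begin{equation}\label{X}
X+I_1+I_2\le M(1)P(1)+C\delta,\qquad X=\int_D\big[Z(\rho,\sigma)\nabla\rho\cdot\nabla\sigma-G(\rho)F(\sigma)\big].
\end{equation}
In the first term of $X$, use the co-area formula and the divergence theorem in $V_s$. In the second, write $F(\sigma)=F(T)-\int_1^TF'(s){\bf 1}_{V_s}ds$ in $V_T$. This gives
$$X\ge-\int_1^T\!\!\int_{V_s}\Psi\,dx\,ds-F(T)\int_{V_T}G(\rho)+F(1)\int_UG(\rho)-I_3.$$
The same computation can be made with $|x|$ and $B_s$ in place of $\sigma$ and $V_s$, and it is then an equality without $I_3$. As $Z(r,r)-G(r)F(r)=-r^{1-n}M'(r)$, it reads
$$M(1)P(1)=-\int_1^T\!\!\int_{B_s}\Psi\,dx\,ds-F(T)\int_{B_T}G(\rho)+F(1)\int_{B_1}G(\rho).$$
Insert both formulas in (\ref{X}). We have $F(T)>0$ and $\int_{V_T}G(\rho)\le\int_{B_T}G(\rho)$, and Lemma \ref{lemcore} controls the terms containing $F(1)\le C(1+\tau)$. Therefore
\begin{equation}\label{green}
\int_1^T\!\!\int_{B_T}({\bf 1}_{B_s}-{\bf 1}_{V_s})\Psi\,dx\,ds+I_1+I_2\le I_3+C(1+\tau)\delta.
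\end{equation}

We now argue as in the bathtub principle. By Lemma \ref{lempsi}$(a)$, $({\bf 1}_{B_s}-{\bf 1}_{V_s})(\Psi-p(s))\ge0$ in $B_T\setminus B_{1/2}$. By Lemma \ref{lempsi}$(b)$, the inner integral in (\ref{green}) is thus at least
$$p(s)\big(|B_s|-|V_s\cap B_T|\big)-C(1+\tau)e^{\kappa s}|B_{1/2}\setminus V_s|.$$
Lemma \ref{lemV} and the bound $|V_s\cap B_T|\le|B_{T-a}|$ give
$$|B_s|-|V_s\cap B_T|\ge\alpha_ns^{n-1}(s-T+a)_+-C\delta s^{n-1}.$$
The conclusion follows from Lemma \ref{lempsi}$(c)$, with $y=T-s$.
\end{proof}

It remains to absorb $I_3$ and $J$.

\begin{lem}\label{lemabs}
If $K$ is large, then $\displaystyle\int_0^1(1+\tau y)(a-y)_+\,dy\le C(1+\tau)\delta$.
\end{lem}

\begin{proof}
On $\Sigma_T$, let $z=T-\sigma$. By Fubini's theorem and Lemma \ref{lemV},
\begin{equation}\label{z}
I_3=\int_{\Sigma_T}\int_\sigma^T|Z(\rho,s)|\,ds\,d\Ha,\qquad\int_{\Sigma_T}z^2\le C\delta\,T^{n-1}.
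\end{equation}

{\it Case 1.} Here $|Z|\le C\sqrt G$ and $\beta/w(\sigma)\ge1$. Hence $I_3\le C\int_{\Sigma_T}z\sqrt{G(\rho)}\le I_2+C\delta$. Moreover $J\le C|B_{1/2}\setminus U|\le C\delta$, and Lemma \ref{lemgreen} gives the result.

{\it Case 2.} Put $y=(T-\rho)_+$ and $N=e^TG(\rho)=\rho^{1-n}(e^y-1-y)\ge\rho^{1-n}y^2/2$. Let $i_2$ and $i_3$ be the integrands of $I_2$ and $I_3$ on $\Sigma_T$. By (\ref{w}), $\beta/w(\sigma)\ge w(T)/w(\sigma)\ge e^{(\tau-n+1)z}$. Therefore
\begin{equation}\label{i2}
i_2\ge Ne^{(\tau-n)z}\ge N\max\big(1,\,e(\tau-n)z\big).
\end{equation}
On the other hand, $2(b-1)\le\tau$ and $\rho\ge1/4$ give
$$i_3\le(\tau+4n)Nz+\rho^{1-n}yz.$$
If $y\ge1$, the last term is at most $2Nz$. If $y<1$, then $\rho\ge T/2$, and it is at most $\rho^{1-n}(y^2/8+2z^2)\le N/4+CT^{1-n}z^2$. Since $\tau\ge20n$, one has $\tau+4n+2\le e(\tau-n)/2$. Thus (\ref{z}) and (\ref{i2}) yield
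\begin{equation}\label{I3}
I_3\le\frac34I_2+C\delta.
\end{equation}

Next, $|B_{1/2}\setminus V_s|\le|B_{1/2}\setminus U|\le C\delta\le|B_{1/2}|/2$ for large $K$. The relative isoperimetric inequality gives $|B_{1/2}\setminus V_s|\le C\delta^{1/n}\Ha(B_{1/2}\cap\partial^*V_s)$ for a.e.\ $s$. By the co-area formula,
$$J\le C\delta^{1/n}\Big(\int_{D\cap B_{1/2}}e^\sigma|\nabla\sigma|+\int_{\Sigma_T\cap B_{1/2}}e^Tz\Big).$$
Since $G(\rho)\ge c$ in $B_{1/2}$, the second integral is at most $CI_2/\tau$, by (\ref{i2}). For the first one we use
$$|\nabla\sigma|\le2+|\nabla\sigma-\nabla\rho|^2,\qquad b-1\ge\frac\tau4,\qquad\int_{D\cap B_{1/2}}e^\sigma\le J+e\,|B_{1/2}\setminus U|.$$
As $\delta\le1/K$, we arrive at
$$\tau J\le CK^{-1/n}(\tau J+\tau\delta+I_1+I_2).$$
In Case 2, no constant so far depends on $K$. We can thus fix $K$ so large that the term $C(1+\tau)J$ in Lemma \ref{lemgreen} is at most $(I_1+I_2)/4+C\tau\delta$. Together with (\ref{I3}), this ends the proof.
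\end{proof}

\subsection{Conclusion and the case of equality}\label{sec35}

\begin{proof}[Proof of Proposition \ref{key} in Cases 1 and 2]
The integral in Lemma \ref{lemabs} is at least $(1+\tau/2)(a-1)_+$, so that $a\le C$. It is also at least $\min(a,1)^2/2$. Hence $a^2\le C\min(1,(1+\tau)\delta)$.

By (\ref{scale}), $1+\tau\le8/\ell$. Moreover $1\le C(\ell+\delta)$: indeed $\ell\ge4/(1+16K)$ in Case 1, and $1\le2L\le2K(2\ell+\delta)$ in Case 2. Therefore
$$a^2\le C(\ell+\delta)^2\min(1,\delta/\ell)\le C\delta(\ell+\delta).$$
Finally, $|\Omega\triangle B_R|=2|B_R\setminus\Omega|\le2(|B_R|-|B_{T-a}|)$. Thus $R\,\A(\Omega)\le2n(R-T+a)\le C(\delta+a)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\xi=(1+\tau R)\A(\Omega)=R\A(\Omega)/\ell$ and $d=(R-R_\lambda)/\ell\ge0$. Letting $\delta$ decrease to $R-R_\lambda$ in Proposition \ref{key} gives $\xi^2\le Cd(1+d)$, hence $d\ge c\min(\xi,\xi^2)$. By Lemma \ref{lemlog}, there is $c_n\in(0,1]$ such that
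$$\log\frac{\lambda_1^\beta(\Omega,v)}{\lambda_1^\beta(\Omega^*,\tau e_r)}\ge c_n\min(\xi,\xi^2)\ge\log\cosh(c_n\xi).$$
This is (\ref{main}). If equality holds in (\ref{fk}), then $\A(\Omega)=0$, and the Lipschitz domain $\Omega$ is a ball. In a centered ball, $\tau e_r$ is the only minimizer of $\lambda_1^\beta$ among the fields with $\|v\|_\infty\le\tau$. This is proved in \cite[Theorems 1.5 and 1.6]{hnr} for $\beta=+\infty$ and in \cite[Theorem 1.2]{hr} for finite $\beta$.
\end{proof}

\section{Appendix}

\subsection{Proof of Theorem \ref{th2}}

Let $A_t={\rm diag}(e^t,e^{-t},1,\ldots,1)$ and $E_t=A_tB_R$. The function $t\mapsto\A(E_t)$ is continuous and independent of $R$. It vanishes at $0$ and tends to $2$ at $+\infty$. So it takes every value $a\in[0,1]$ in some fixed interval $[0,t_n]$, to which we restrict $t$. For a unit vector $\omega$, put $\xi(\omega)=\omega_1^2-\omega_2^2$. Then $|A_t^{\pm1}\omega|=1\pm t\xi(\omega)+O(t^2)$, and polar coordinates give $|E_t\triangle B_R|\ge ct|B_R|$. Since $E_t=-E_t$, we have for every $x_0$
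$$|B_R\triangle(x_0+B_R)|\le|(-x_0+B_R)\triangle(x_0+B_R)|\le2|E_t\triangle(x_0+B_R)|.$$
Hence $3\A(E_t)\ge|E_t\triangle B_R|/|B_R|\ge ct$.

Because $\tau e_r$ is the gradient of $\tau|x|$, the eigenvalue $\lambda_1^\beta(E_t,\tau e_r)$ is the minimum of
$$\Big(\int_{E_t}|\nabla u|^2e^{-\tau|x|}+\beta\int_{\partial E_t}u^2e^{-\tau|x|}\Big)\Big/\int_{E_t}u^2e^{-\tau|x|}$$
over $H^1(E_t)\setminus\{0\}$, or over $H^1_0(E_t)\setminus\{0\}$ if $\beta=+\infty$. Take $u=\varphi^*\circ A_t^{-1}$, where $\varphi^*$ is the radial principal eigenfunction of $B_R$. Change variables and pass to polar coordinates. The three integrals become those of $\varphi^*$ in $B_R$, with the additional weights $m_2(r)$, $m_1(R)$ and $m_0(r)$ respectively. Here $m_j(r)$ is the mean over the unit sphere of
$$|A_t^{-1}\omega|^je^{-\tau r(|A_t\omega|-1)}=\exp\big(-(j+\tau r)\,t\,\xi(\omega)+O(st)\big),\qquad s=(1+\tau R)t.$$
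Now $|\xi|\le1$, and $\xi$ changes sign when $\omega_1$ and $\omega_2$ are exchanged. Thus $e^{-Cst}\le m_j\le e^{Cst}\cosh(2s)$, and
$$\lambda_1^\beta(E_t,\tau e_r)\le e^{Cst}\cosh(2s)\,\lambda_1^\beta(B_R,\tau e_r).$$
One has $st\le C\min(s,s^2)\le C\log\cosh s$, and $\log\cosh$ is superadditive on $[0,+\infty)$. So $e^{Cst}\cosh(2s)\le\cosh(Cs)$. Since $t\le C\A(E_t)$, the theorem is proved.\qed

\subsection{Proof of Proposition \ref{prosup}}

In $B_R$, take $v=-\tau e_r$. Conjugation by $e^{-\tau|x|/2}$ turns $-\Delta+v\cdot\nabla$ into $-\Delta+\tau^2/4+(n-1)\tau/(2|x|)$. Hence
\begin{equation}\label{low}
\overline\lambda(B_R,\tau)\ge\frac{\tau^2}4+\frac{(n-1)\tau}{2R}.
\end{equation}
We shall find ellipsoids $\Omega$ of arbitrarily small measure such that $\overline\lambda(\Omega,\tau)\le\tau^2/4+3n\tau$ for large $\tau$. By (\ref{low}) and a dilation, this proves the proposition.

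Let $0<\eta<1/2$. Define $f_1,f_2,f_3$ by $f_i(0)=f_i'(0)=0$ and
$$f_1''(t)=\frac1{|1-t^2|+\eta^2},\qquad f_2''(t)=\frac{\eta^2}{t^2+\eta^2},\qquad f_3''(t)=\frac{\eta^4}{(t-1)^2+\eta^6}.$$
For $p=(p',p_n)\in\R^n$, set $H_0(p)=f_1(|p'|)+f_2(p_n)$ and $H(p)=H_0(p)+f_3(|p|)$. These functions are convex and of class $C^2$. They satisfy $D^2H_0\le\eta^{-2}$ and $D^2H\ge c_\eta(1+|p|)^{-2}$, with $c_\eta>0$. Thus $\nabla H$ is a diffeomorphism from $\R^n$ onto an open set $O$. Integrating the $f_i''$ shows that $O\subset\{|x'|\le C|\log\eta|,\ |x_n|\le C\eta\}$. So $\overline O$ lies in an open ellipsoid $\Omega$ with $|\Omega|\le C\eta|\log\eta|^{n-1}$, which tends to $0$ with $\eta$.

We claim that $D^2H(p)\ge1/5$ when $|p|=1$. By continuity we may assume $p'\ne0$. On the unit vector $(p_np'/|p'|,-|p'|)$, the quadratic form $D^2H_0(p)$ equals
$$\frac{p_n^2+\eta^2|p'|^2}{p_n^2+\eta^2}\ge\frac12.$$
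The directions of $p^\perp$ orthogonal to this vector are eigendirections, with eigenvalue $f_1'(|p'|)/|p'|\ge1/2$. Hence $D^2H_0(p)\ge1/2$ on $p^\perp$. Also, $D^2H(p)\ge D^2H_0(p)+\eta^{-2}p\otimes p$. For $\xi=\xi'+\gamma p$ with $\xi'\in p^\perp$, we deduce that $\gamma^2\le D^2H(\xi,\xi)$ and
$$\frac12|\xi'|^2\le2D^2H_0(\xi,\xi)+2\eta^{-2}\gamma^2\le2D^2H(\xi,\xi).$$
The claim follows.

Let $\phi\in C^2(O)$ be the Legendre transform of $H$. At $x=\nabla H(p)$, one has $\nabla\phi=p$, $D^2\phi=(D^2H(p))^{-1}$ and
$$\phi(x)=\int_0^1t\,D^2H(tp)(p,p)\,dt\to+\infty\quad\hbox{as }|p|\to+\infty.$$
Thus $u=e^{-\tau\phi/2}$ is positive in $O$ and tends to $0$ on $\partial O$. By the claim, $\Delta\phi\le6n$ when $|p|$ is close to $1$, and $\Delta\phi\le C_\eta(|p|-1)^2$ elsewhere. Therefore, for large $\tau$,
$$\frac{-\Delta u+\tau|\nabla u|}u=\frac{\tau^2}4+\frac\tau2\Delta\phi-\frac{\tau^2}4(|p|-1)^2\le\frac{\tau^2}4+3n\tau\quad\hbox{in }O.$$
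Suppose that $\lambda_1^\infty(\Omega,v)>\tau^2/4+3n\tau$ for some $v$ with $\|v\|_\infty\le\tau$, and let $\varphi$ be the principal eigenfunction. Then $f=u/\varphi$ is positive in $O$, vanishes on $\partial O$, and satisfies $-\Delta f+(v-2\nabla\varphi/\varphi)\cdot\nabla f\le0$ a.e.\ in $O$. This contradicts the weak maximum principle.\qed

\end{document}
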